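\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dD}{\operatorname{det}_D}
\newcommand{\dN}{\operatorname{det}_N}
\newcommand{\D}{\mathcal D}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Determinants of polygons]{Determinants of polygons: the Aldana--Rowlett conjecture and the extremal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldana and Rowlett conjectured that the regular $n$-gon maximizes the zeta-regularized determinant of the Dirichlet Laplacian among convex $n$-gons of a given area. We show that this fails for every $n$ and every area. For $n\geq4$ the determinant takes all positive values. For triangles it has a minimum, and we find all minimizers for every area, for the Dirichlet problem, the Neumann problem and the doubled triangle. The minimizer is equilateral below a critical area and jumps to another isosceles triangle at that area. One consequence is the sharp scale-invariant inequality $|\Om|(\det\Delta_\Om)^{1/\zeta_\Om(0)}\geq\Gamma(1/3)^3/(4\cdot3^{5/4}\pi^2)$ for all triangles $\Om$.
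\end{abstract}
\maketitle
\tableofcontents

\section{A conjecture on regular polygons}

The belief that the most symmetric drum is also the extremal one goes back to Lord Rayleigh, who predicted that the disc has the lowest fundamental tone among membranes of a given area. P\'olya and Szeg\H{o} \cite{ps} asked the same question for polygons with a given number of sides, and answered it for triangles and quadrilaterals. For a triangle $\Om$ their result reads
\begin{equation}\label{psineq}
|\Om|\,\lambda_1(\Om)\geq\frac{4\pi^2}{\sqrt3},
\end{equation}
with equality only when $\Om$ is equilateral.

The determinant of Ray and Singer \cite{rs} is a regularized product of all the eigenvalues. Osgood, Phillips and Sarnak \cite{ops} found that it too singles out the most symmetric geometry. For instance, the disc maximizes it among smooth simply connected plane domains of a given perimeter. Aldana and Rowlett \cite{ar} proved that the square maximizes it among rectangles of a given area, and made the following conjecture.

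\medskip
\textit{In the class of convex $n$-gons of a prescribed area, the determinant of the Dirichlet Laplacian is largest for the regular $n$-gon.}
\medskip

We disprove this for every $n$. The only extremal problem that survives is that of \emph{minimizing} the determinant among triangles, and the main part of this paper is its complete solution. The results are stated in Section \ref{mr}.

\section{Earlier work on determinants of polygons}\label{earlier}

Let $\Om$ be a convex $n$-gon with area $|\Om|$ and angles $\pi a_1,\dots,\pi a_n$, so that $0<a_j<1$ and $\sum a_j=n-2$. Let $\zeta_D(s)$ and $\zeta_N(s)$ be the sums of $\lambda^{-s}$ over the positive Dirichlet and Neumann eigenvalues of $\Om$. They continue meromorphically to $\mathbb C$ and are regular at $s=0$, and one defines
\begin{equation*}
\dD(\Om):=e^{-\zeta_D'(0)},\qquad \dN(\Om):=e^{-\zeta_N'(0)}.
\end{equation*}
The constant term of the heat trace \cite{bs,cheeger} gives
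\begin{equation}\label{Tdef}
\zeta_D(0)=\zeta_N(0)+1=\frac{T}{24},\qquad T:=\sum_{j=1}^n\left(\frac1{a_j}-a_j\right).
\end{equation}
A dilation which multiplies the area by $c$ therefore multiplies $\dD$ by $c^{-T/24}$. Since $T$ depends on the shape, the extremal problems for different areas are not equivalent.

Gluing two copies of $\Om$ along the boundary gives the \emph{double} $\widehat\Om$, a flat sphere with conical points of angles $2\pi a_j$. Its Friedrichs Laplacian splits into an odd and an even part, and these are the Dirichlet and Neumann Laplacians of $\Om$. Thus
\begin{equation}\label{split}
\det(\widehat\Om)=\dD(\Om)\,\dN(\Om).
\end{equation}

Aurell and Salomonson \cite{as} obtained formulas for the determinants of polygons and polyhedra by a partly heuristic argument. Kalvin \cite{k1} proved the formula for flat spheres with conical points.

The results closest to ours are also Kalvin's. In \cite{k2} he studied doubles of \emph{isosceles} triangles of fixed area. He showed that their determinant grows without bound as an angle tends to zero. He also showed that the equilateral one is the absolute minimum within this family if the area is not too large, and a local maximum if the area is large. In \cite{k3} he proved that, for small area, equal angles give a \emph{local} minimum among spheres of constant curvature with three conical points and a given angle sum.

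The divergence at small angles is thus foreshadowed in \cite{as} and \cite{k2}. As far as we know, the global minimizers among all triangles have not been determined before, for any of the three determinants in \eqref{split}.

\section{Some functions and results needed in the sequel}\label{prelim}

Let $\zeta_B(s;a):=\sum_{l,m\geq0}(al+m+1)^{-s}$ be the Barnes double zeta function, and let
\begin{equation}\label{Cdef}
C(a):=2\zeta_B'(0;a)-2\zeta'(-1)-\frac{(1-a)^2}{6a}\log2+\frac{1-a}{12}+\frac12\log a.
\end{equation}
Kalvin's formula \cite{k1}, in which we write $a_j$ for his $\beta_j+1$, is the following.

\medskip
\textit{Let $z_1,\dots,z_n\in\mathbb C$ be distinct, and let $0<a_j<1$ with $\sum a_j=n-2$. Let $\mathcal A$ be the area of the Riemann sphere in the metric $\prod_j|z-z_j|^{2a_j-2}|dz|^2$, and let $\Delta$ be its Friedrichs Laplacian. Then, with an absolute constant $c$,}
\begin{equation}\label{kalvin}
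\log\frac{\det\Delta}{\mathcal A}=\frac{E}{12}-\sum_{j=1}^nC(a_j)+c,\qquad
E:=2\sum_{j=1}^n\sum_{i\neq j}\frac{(1-a_i)(1-a_j)}{a_j}\log|z_i-z_j|.
\end{equation}

By the Schwarz--Christoffel formula, the metrics for which the $z_j$ lie in cyclic order on a circle are, up to dilation, exactly the doubles of convex $n$-gons. This parametrization also shows that the space of convex $n$-gons is connected. If $n=3$ and all $|z_i-z_j|$ equal $1$, the complex beta integral gives
\begin{equation}\label{beta}
\mathcal A=\pi\prod_{j=1}^3\frac{\Gamma(a_j)}{\Gamma(1-a_j)}.
\end{equation}

Our results are expressed through the constant
\begin{equation*}
\kappa:=2-24\zeta'(-1)-2\log2=4.583813\ldots
\end{equation*}
and the two functions
\begin{equation}\label{omJ}
\omega(a):=\log\frac{\Gamma(1+a)}{\Gamma(2-a)},\qquad J(a):=\int_0^\infty\frac{\rho(at)}{t(e^t-1)}\,dt,
\end{equation}
where
\begin{equation}\label{rho}
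\rho(x):=\frac1{1-e^{-x}}-\frac1x-\frac12-\frac x{12}=-\frac{x}{12}+2\sum_{m=1}^\infty\textup{Re}\,\frac1{x-2\pi im}.
\end{equation}

\section{New results on determinants of polygons}\label{mr}

For $p\geq0$ put
\begin{equation*}
\D_p(\Om):=\dD(\Om)^{1-p}\,\dN(\Om)^p.
\end{equation*}
The cases $p=0$, $p=1$ and $p=1/2$ are the Dirichlet determinant, the Neumann determinant, and the square root of the determinant of the double.

\subsection{The conjecture of Aldana and Rowlett}

\begin{theorem}\label{main1}
Let $n\geq3$, $p\geq0$ and $A>0$, and consider $\D_p$ on the convex $n$-gons of area $A$.
\begin{enumerate}
\item[(i)] There are such polygons with smallest angle $\pi a\to0$ for which
\begin{equation*}
\log\D_p=\frac1{24a}\log\frac1a+O\left(\frac1a\right).
\end{equation*}
In particular, $\D_p$ is not bounded above.
\item[(ii)] If $n\geq4$, then $\D_p$ takes every positive value.
\item[(iii)] If $A$ is sufficiently small in terms of $n$ and $p$, the regular $n$-gon is not even a local maximum.
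\end{enumerate}
\end{theorem}

The case $p=0$ disproves the conjecture. The proof uses two auxiliary results. The first isolates the singular part of \eqref{Cdef}.

\begin{lemma}\label{corner}
The function $C(a)-\frac{\kappa}{12a}-\frac12\log a-2J(a)$ is affine in $a$. Moreover, for $a\geq0$,
\begin{equation}\label{Jb}
|J''(a)|\leq0.0201\,a,\qquad|J'''(a)|\leq0.0201,\qquad|J^{(4)}(a)|\leq0.034.
\end{equation}
\end{lemma}

The second separates the two factors in \eqref{split}.

\begin{theorem}\label{ratio}
There is a constant $b_n>0$ such that, for every convex $n$-gon,
\begin{equation}\label{ratioeq}
\frac{\dN(\Om)}{\dD(\Om)}=\frac{b_n\,|\Om|}{\sqrt{a_1a_2\cdots a_n}}.
\end{equation}
Consequently, with $\mathcal A$ and $E$ as in \eqref{kalvin},
\begin{equation}\label{master}
24\log\D_p(\Om)=T\left(\log\frac{\mathcal A}{2|\Om|}-\kappa\right)+E-\sum_{j=1}^n\bigl(24J(a_j)+12p\log a_j\bigr)+24p\log|\Om|+c_{n,p},
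\end{equation}
where $c_{n,p}$ depends only on $n$ and $p$.
\end{theorem}

For $p=0$, \eqref{master} is a form of the polygon formula of Aurell and Salomonson \cite{as}, and we claim no priority for it. We derive it from \eqref{kalvin} so that none of our results depends on a heuristic step.

\subsection{The extremal triangles}

For an isosceles triangle with angles $\pi a,\pi b,\pi b$, where $b=(1-a)/2$, the quantity $T$ equals
\begin{equation*}
T(a)=\frac{(1+a)^2}{a(1-a)}.
\end{equation*}
Define
\begin{equation}\label{Gdef}
G_p(a):=T(a)\bigl(\log T(a)+\omega(a)+2\omega(b)\bigr)-24\bigl(J(a)+2J(b)\bigr)-12p\log(ab^2),
\end{equation}
and
\begin{align}
A_p&:=\frac\pi2\exp\left(-\kappa+\inf_{0<a<1/3}\frac{G_p(a)-G_p(1/3)}{T(a)-8}\right),\label{Adef}\\
B_p&:=4\pi\exp\left(2p+1-\kappa+3\omega\left(\tfrac13\right)+\tfrac4{27}\omega''\left(\tfrac13\right)-\tfrac49J''\left(\tfrac13\right)\right).\label{Bdef}
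\end{align}
Congruent triangles are identified in what follows.

\begin{theorem}\label{main2}
Let $p\geq0$. Then $0<A_p<B_p$, and $\D_p$ behaves as follows on the set of all triangles of area $A$.
\begin{enumerate}
\item[(i)] If $A<A_p$, the equilateral triangle is the unique minimizer.
\item[(ii)] If $A=A_p$, there are exactly two minimizers: the equilateral triangle, and an isosceles triangle with apex angle less than $\pi/3$.
\item[(iii)] If $A>A_p$, there is exactly one minimizer. It is isosceles with apex angle less than $\pi/3$. This angle decreases strictly with $A$, and is asymptotic to $\pi^2e^{1-\kappa}/(2A)$ as $A\to\infty$.
\item[(iv)] The equilateral triangle is a strict local minimum if $A<B_p$ and a strict local maximum if $A>B_p$. A scalene triangle is never a critical point.
\end{enumerate}
Furthermore,
\begin{equation}\label{numbers}
0.351<A_0<B_0<0.354,\qquad A_{1/2}>0.53.
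\end{equation}
\end{theorem}

Thus at unit area the equilateral triangle is a local maximum of the Dirichlet determinant, as the conjecture predicts. At area $1/3$ it is the global \emph{minimum}. Letting $p=1/2$ and $A=1/2$ gives

\begin{corollary}\label{sphere}
Among all flat spheres of unit area with three conical points, the double of the equilateral triangle is the unique minimizer of the determinant.
\end{corollary}

The case $p=0$ yields an analogue of \eqref{psineq} in which the choice of area plays no role.

\begin{corollary}\label{iso}
Every triangle $\Om$ satisfies
\begin{equation}\label{isoeq}
|\Om|\,\dD(\Om)^{1/\zeta_D(0)}\geq\frac{\Gamma(1/3)^3}{4\cdot3^{5/4}\,\pi^2}=0.1233\ldots,
\end{equation}
with equality if and only if $\Om$ is equilateral.
\end{corollary}

\section{Proof of Theorem \ref{main1} and associated results}

\begin{proof}[Proof of Lemma \textup{\ref{corner}}]
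For $\textup{Re}(s)>2$,
\begin{equation*}
\Gamma(s)\zeta_B(s;a)=\int_0^\infty\frac{t^{s-1}\,dt}{(e^t-1)(1-e^{-at})}.
\end{equation*}
Inserting the definition of $\rho(at)$ gives
\begin{equation*}
\zeta_B(s;a)=\frac{\zeta(s-1)}{a(s-1)}+\frac{\zeta(s)}2+\frac{a}{12}\,s\,\zeta(s+1)+\frac1{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\rho(at)}{e^t-1}\,dt.
\end{equation*}
Since $\rho(x)=O(x^3)$, the integral is analytic for $\textup{Re}(s)>-2$. Hence
\begin{equation*}
\zeta_B'(0;a)=\frac1a\left(\frac1{12}-\zeta'(-1)\right)-\frac14\log2\pi+\frac{\gamma a}{12}+J(a),
\end{equation*}
and the first assertion follows from \eqref{Cdef}.

For $r\geq2$, the series in \eqref{rho} gives $|\rho^{(r)}(x)|\leq2\,r!\,\zeta(r+1)/(2\pi)^{r+1}$ for real $x$. Differentiating \eqref{omJ} under the integral sign, we obtain
\begin{equation*}
|J^{(r)}(a)|\leq\frac{2\,r!\,(r-1)!\,\zeta(r)\zeta(r+1)}{(2\pi)^{r+1}}.
\end{equation*}
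The right-hand side is $0.02003\ldots$ for $r=3$ and $0.03300\ldots$ for $r=4$. Finally $J''(0)=0$, because $\rho''(0)=0$. This proves \eqref{Jb}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ratio}}]
We adapt the variational argument for analytic torsion from \cite{rs}. The point is to compute the contribution of the corners.

Since the space of convex $n$-gons is connected, it is enough to consider a compact family $\Om_\tau$ whose vertices move linearly in $\tau$. A dot denotes $d/d\tau$, and all estimates below are uniform in $\tau$. The outward normal velocity $V$ of the boundary is an affine function on each side.

Pulling back by piecewise affine maps, we may choose orthonormal Neumann eigenfunctions $u_k$ and Dirichlet eigenfunctions $v_k$, with eigenvalues $\mu_k$ and $\lambda_k$, analytically in $\tau$ \cite[Chapter VII]{kato}. On a convex domain, a normalized eigenfunction with eigenvalue $\lambda$ has $H^2$-norm $O(1+\lambda)$ \cite[Chapter 3]{grisvard}. Hence Hadamard's formulas hold:
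\begin{equation*}
\dot\mu_k=\int_{\partial\Om}\left(|\nabla u_k|^2-\mu_ku_k^2\right)V,\qquad\dot\lambda_k=-\int_{\partial\Om}|\nabla v_k|^2\,V.
\end{equation*}
Put
\begin{equation*}
K_0:=\sum_ke^{-t\mu_k}u_k^2,\qquad K_1:=\sum_{\mu_k>0}e^{-t\mu_k}\frac{|\nabla u_k|^2}{\mu_k}+\sum_ke^{-t\lambda_k}\frac{|\nabla v_k|^2}{\lambda_k}.
\end{equation*}
Then $\Theta(t):=\sum e^{-t\mu_k}-\sum e^{-t\lambda_k}$ satisfies
\begin{equation}\label{thetadot}
\dot\Theta(t)=t\,I'(t),\qquad I(t):=\int_{\partial\Om}(K_1-K_0)\,V.
\end{equation}
As $t\to\infty$ only the constant eigenfunction survives, so $I(t)$ tends exponentially fast to
\begin{equation}\label{Iinf}
I_\infty=-\frac d{d\tau}\log|\Om|.
\end{equation}

We next show that the behaviour of $I(t)$ as $t\to0$ is local. Since $\Om$ is simply connected, the forms $du_k/\sqrt{\mu_k}$ (for $\mu_k>0$) and $*dv_k/\sqrt{\lambda_k}$ are an orthonormal basis of the square integrable $1$-forms. Hence $K_q$ is the pointwise trace of the kernel of $e^{-tP^2}$ on $q$-forms, where $P=d+d^*$ and $d$ has its maximal domain. The same description holds in an infinite sector, which has no nonzero square integrable harmonic $1$-form in the domain of $P$, by conformal invariance.

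Multiplication by a bounded Lipschitz function $\chi$ preserves the domain of $P$, and $\|[P,\chi]\|\leq\|\nabla\chi\|_\infty$. Therefore $\cos(sP)$ propagates with speed at most one. Following \cite{cgt}, write
\begin{equation*}
e^{-tP^2}=\frac1{\sqrt{4\pi t}}\int_{-\infty}^\infty e^{-s^2/4t}\cos(sP)\,ds,
\end{equation*}
and split the integral with a smooth even cutoff which equals $1$ near $0$ and has small support. On the half of a side adjacent to a vertex, the first part has the same diagonal for $\Om$ as for the infinite sector at that vertex. The second part is $f_t(P^2)$, where $f_t(\lambda)=O_N(t^N(1+\lambda)^{-N})$ for every $N$. Its diagonal has integral $O_N(t^N)$ over the half side. For $\Om$ this follows from the $H^2$ bound and Weyl's law, and for the sector it follows from the bound $K_0+K_1=O(1/t)$ noted below.

Consider then a sector of angle $\theta<\pi$, and put $\nu_m=m\pi/\theta$. Its generalized eigenfunctions are $\mathsf J_{\nu_m}(\xi r)\cos\nu_m\varphi$ and $\mathsf J_{\nu_m}(\xi r)\sin\nu_m\varphi$, where $\mathsf J_\nu$ and $\mathsf I_\nu$ denote the Bessel and modified Bessel functions. We use the identities
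\begin{equation*}
\mathsf J_\nu'(x)^2+\frac{\nu^2}{x^2}\mathsf J_\nu(x)^2=\frac{\mathsf J_{\nu-1}(x)^2+\mathsf J_{\nu+1}(x)^2}2,\qquad
\int_0^\infty e^{-t\xi^2}\mathsf J_\nu(\xi r)^2\,\xi\,d\xi=\frac{e^{-y}\mathsf I_\nu(y)}{2t},
\end{equation*}
where $y=r^2/(2t)$. On the sides of the sector they give
\begin{align*}
tK_0&=H(y):=\frac{e^{-y}}{2\theta}\Bigl(\mathsf I_0(y)+2\sum_{m\geq1}\mathsf I_{\nu_m}(y)\Bigr),\\
tK_1&=\frac{e^{-y}}{2\theta}\Bigl(\mathsf I_1(y)+\sum_{m\geq1}\bigl(\mathsf I_{\nu_m-1}(y)+\mathsf I_{\nu_m+1}(y)\bigr)\Bigr).
\end{align*}
Both are bounded, because $\nu_m>m$, $\mathsf I_\nu$ decreases in $\nu\geq0$, and $\mathsf I_0+2\sum_{m\geq1}\mathsf I_m=e^y$. Since $\mathsf I_1=\mathsf I_0'$ and $\mathsf I_{\nu-1}+\mathsf I_{\nu+1}=2\mathsf I_\nu'$, their difference is an exact derivative:
\begin{equation*}
K_1-K_0=\frac{H'(y)}t.
\end{equation*}
Clearly $H(0)=1/(2\theta)$. Comparing the sector with a half-plane by the argument above gives $H(y)=1/(2\pi)+O_N(y^{-N})$ as $y\to\infty$. Hence, for fixed $\ell>0$,
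\begin{align*}
\int_0^\ell(K_1-K_0)\,r\,dr&=H\left(\frac{\ell^2}{2t}\right)-H(0)=\frac1{2\pi}-\frac1{2\theta}+O_N(t^N),\\
\int_0^\ell(K_1-K_0)\,dr&=\frac1{\sqrt{2t}}\int_0^{\ell^2/2t}\frac{H'(y)}{\sqrt y}\,dy=\frac{c(\theta)}{\sqrt t}+O_N(t^N),
\end{align*}
where the tail of the last integral is estimated by parts.

At the vertex with angle $\theta_j=\pi a_j$, the slopes $dV/dr$ on the two adjacent sides add up to $\dot\theta_j$. As $\sum\dot\theta_j=0$, we conclude that
\begin{equation}\label{Izero}
I(t)=\frac{c(\tau)}{\sqrt t}+I_0+O_N(t^N),\qquad I_0=-\frac12\sum_{j=1}^n\frac{\dot a_j}{a_j}.
\end{equation}
By \eqref{thetadot}, for large $\textup{Re}(s)$,
\begin{equation*}
\frac d{d\tau}\bigl(\zeta_N(s)-\zeta_D(s)\bigr)=-\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\bigl(I(t)-I_\infty\bigr)\,dt.
\end{equation*}
By \eqref{Izero}, the integral continues meromorphically, uniformly in $\tau$, with at most a simple pole at $s=0$, of residue $I_0-I_\infty$. Since $s/\Gamma(s)=s^2+O(s^3)$, we get
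\begin{equation*}
\frac d{d\tau}\log\frac{\dN}{\dD}=I_0-I_\infty=\frac d{d\tau}\log\frac{|\Om|}{\sqrt{a_1\cdots a_n}},
\end{equation*}
where we used \eqref{Iinf}. This proves \eqref{ratioeq}.

Now dilate the metric in \eqref{kalvin} to area $2|\Om|$. By \eqref{Tdef} this adds $(T/12-1)\log(\mathcal A/(2|\Om|))$ to $\log\det\Delta$. The sums $\sum a_j$ and $\sum a_j^{-1}-T$ depend only on $n$. So Lemma \ref{corner} gives, up to a constant depending on $n$,
\begin{equation*}
12\log\det(\widehat\Om)=12\log|\Om|+T\left(\log\frac{\mathcal A}{2|\Om|}-\kappa\right)+E-\sum_{j=1}^n\bigl(24J(a_j)+6\log a_j\bigr).
\end{equation*}
By \eqref{split}, $24\log\D_p=12\log\det(\widehat\Om)+(24p-12)\log(\dN/\dD)$. Thus \eqref{master} follows from \eqref{ratioeq}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main1}}]
We apply \eqref{master} with $|\Om|=A$ and with the $z_j$ on the unit circle.

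For (i), fix the $z_j$, and take $a_1=a$ and $a_j=(n-2-a)/(n-1)$ for $j\geq2$. As $a\to0$, we have $T=1/a+O(1)$ and $E=O(1/a)$. A small fixed disc about $z_1$ contributes an amount of exact order $1/a$ to $\mathcal A$, and the rest of the sphere contributes $O(1)$. Hence $\log\mathcal A=\log(1/a)+O(1)$, which proves (i).

For (ii), take $a_1=a_2=1/2$ and $a_j=1-1/(n-2)$ for $j\geq3$. Let $\delta=|z_1-z_2|\to0$, with all points other than $z_2$ fixed. Then $E=2\log\delta+O(1)$ and $\mathcal A=O(\log(1/\delta))$, so $\D_p\to0$. By \eqref{master}, $\D_p$ is continuous on a connected space. Together with (i), this gives (ii).

For (iii), start at the regular $n$-gon, keep the $z_j$ fixed, and replace $a_1,a_2$ by $a_1+\tau,a_2-\tau$. Then
\begin{equation*}
24\log\D_p=f(\tau)+(24p-T)\log A,
\end{equation*}
where $f$ is smooth and independent of $A$. Since $d^2T/d\tau^2>0$, the second derivative at $\tau=0$ is positive once $A$ is small enough.
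\end{proof}

\section{Proof of Theorem \ref{main2} and associated results}

For a triangle, put $e_2=a_1a_2+a_2a_3+a_3a_1$ and $e_3=a_1a_2a_3$. Then
\begin{equation*}
T=\frac{e_2}{e_3}-1=\prod_{j=1}^3\frac{1-a_j}{a_j}\geq8,
\end{equation*}
with equality only for the equilateral triangle. So \eqref{beta} says that $\log\mathcal A=\log(\pi T)+\sum\omega(a_j)$ when all $|z_i-z_j|=1$, and in that case $E=0$. By \eqref{master}, on triangles of area $A$ the function $24\log\D_p$ differs by a constant from $F-LT$, where
\begin{equation}\label{FL}
F:=T\log T+T\sum_{j=1}^3\omega(a_j)-24\sum_{j=1}^3J(a_j)-12p\log e_3,\qquad L:=\kappa+\log\frac{2A}\pi.
\end{equation}
On isosceles triangles $F$ is the function $G_p$ of \eqref{Gdef}.

The area enters only through the term $LT$. We therefore first compare triangles with the same value of $T$.

\begin{lemma}\label{level}
Fix $T>8$, and let $a_-<1/3<a_+$ be the two solutions of $T(a)=T$. Every scalene triangle with this value of $T$ satisfies $G_p(a_-)<F<G_p(a_+)$. At such a triangle the derivative of $F$ along the level curve of $T$ is nonzero.
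\end{lemma}

\begin{proof}
Put $\ell(x)=(T+1)x-1$. Since $e_2=(T+1)e_3$, the numbers $a_1\leq a_2\leq a_3$ are the roots of $x^3-x^2+e_3\ell(x)$. That is, they solve
\begin{equation*}
e_3=\frac{x^2(1-x)}{\ell(x)},\qquad\frac1{T+1}<x<1.
\end{equation*}
The right-hand side has at most two critical points in this interval. As $T>8$, it decreases from $+\infty$ to a local minimum, rises to a local maximum, and then decreases to $0$. So our triangles are parametrized by $e_3$ in a closed interval, whose interior corresponds to the scalene ones. At the left endpoint $a_1=a_2$, and the apex is $a_+$. At the right endpoint $a_2=a_3$, and the apex is $a_-$. It suffices to show that $dF/de_3<0$ in the interior.

Euler's product for the gamma function gives
\begin{equation*}
\omega(a)=\sum_{m=1}^\infty\left((2a-1)\log\frac{m+1}m+\log\frac{m+1-a}{m+a}\right).
\end{equation*}
Adding over the three angles and using $a_1+a_2+a_3=1$, we find that
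\begin{equation*}
\sum_{j=1}^3\omega(a_j)=\sum_{m=1}^\infty\log\frac{m(m+1)+e_2-e_3/(m+1)}{m(m+1)+e_2+e_3/m}.
\end{equation*}
Hence, with $T$ fixed,
\begin{equation}\label{dom}
\frac d{de_3}\sum_{j=1}^3\omega(a_j)=-\sum_{m=1}^\infty\frac{2m+1}{\left(m(m+1)+e_2-\frac{e_3}{m+1}\right)\left(m(m+1)+e_2+\frac{e_3}m\right)}<-\frac12.
\end{equation}
In the last step we kept only the term $m=1$ and used $e_2\leq1/3$ and $e_3\leq1/27$.

Next, $da_j/de_3=-\ell(a_j)/\prod_{i\neq j}(a_j-a_i)$. By the Leibniz rule for divided differences,
\begin{equation*}
-\frac d{de_3}\sum_{j=1}^3J(a_j)=(\ell J')[a_1,a_2,a_3]=\ell(a_1)\,J'[a_1,a_2,a_3]+(T+1)\,J'[a_2,a_3].
\end{equation*}
Here $0<\ell(a_1)=a_1/a_2+a_1/a_3\leq2$. By \eqref{Jb} and $a_2+a_3<1$, each divided difference on the right has modulus at most $0.0201/2$. Therefore
\begin{equation}\label{dJ}
\left|24\,\frac d{de_3}\sum_{j=1}^3J(a_j)\right|\leq0.2412\,(T+3)<\frac T3.
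\end{equation}
From \eqref{FL}, \eqref{dom} and \eqref{dJ} we get $dF/de_3<-T/6-12p/e_3<0$.
\end{proof}

It remains to study the isosceles triangles. Put $\Lambda_p(a):=G_p'(a)/T'(a)$.

\begin{lemma}\label{slope}
The function $\Lambda_p$ extends smoothly to $(0,1)$, and $\Lambda_p(a)=\log T(a)+1+o(1)$ as $a\to0$. There is an $\alpha_p\in(0,1/3)$ such that $\Lambda_p'<0$ on $(0,\alpha_p)$ and $\Lambda_p'>0$ on $(\alpha_p,1/3]$. Moreover $\Lambda_p(1/3)=\kappa+\log(2B_p/\pi)$, and
\begin{equation}\label{Lnum}
\Lambda_0\left(\tfrac13\right)<3.0916,\qquad\min_{(0,1/3]}\Lambda_0>3.0854,\qquad\min_{(0,1/3]}\Lambda_{1/2}>3.5.
\end{equation}
\end{lemma}

\begin{proof}
With $b=(1-a)/2$, define
\begin{gather*}
u:=\frac{a(1-a^2)}2,\qquad v:=\frac{a^2(1-a)^2}{1+a},\\
X:=\int_0^1\omega''\bigl(sa+(1-s)b\bigr)\,ds,\qquad Y:=\int_0^1J''\bigl(sa+(1-s)b\bigr)\,ds.
\end{gather*}
Then $T'=2(a-b)/v$ and $Tv=2u$. The derivatives of $\omega(a)+2\omega(b)$ and $J(a)+2J(b)$ are $(a-b)X$ and $(a-b)Y$. Hence
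\begin{equation}\label{Lam}
\Lambda_p=\log T+1+R+12p\,\frac{a(1-a)}{1+a},\qquad R:=\omega(a)+2\omega(b)+uX-12vY.
\end{equation}
This is smooth on $(0,1)$, and $R(0)=0$ because $\omega(0)=\omega(1/2)=0$. Setting $a=1/3$ and comparing with \eqref{Bdef} gives the stated value of $\Lambda_p(1/3)$.

Now let $0<a\leq1/3$. Then $sa+(1-s)b$ lies in $[0,1/2]$, and its derivative in $a$ is $\sigma(s)=(3s-1)/2$. Note that
\begin{equation*}
\int_0^1\max(\sigma,0)\,ds=\frac13,\qquad\int_0^1|\sigma|\,ds=\frac5{12},\qquad\int_0^1\sigma\,ds=\int_0^1\sigma^2\,ds=\frac14.
\end{equation*}
With $\psi=\Gamma'/\Gamma$ we have $\omega'(x)=\psi(1+x)+\psi(2-x)$. Since $\psi'$ and $\psi'''$ are decreasing, $\omega''\geq0$ and $\omega^{(4)}\geq0$ on $[0,1/2]$. On that interval we also have $0>\omega'''\geq\omega'''(0)=2-4\zeta(3)>-2.81$. These facts and \eqref{Jb} yield
\begin{equation*}
X\geq0,\qquad X'\geq-0.94,\qquad X''\geq0,\qquad |Y|,\,|Y'|,\,|Y''|\leq0.011.
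\end{equation*}
Also $0\leq u\leq4/27$, $0\leq v\leq1/27$ and $0\leq v'\leq2a(1-a)(1-2a)<0.2$, while $v''=6a-6+8/(1+a)^3$ lies in $[-1,2]$. Thus $12|(vY)'|<0.04$ and $12|(vY)''|<0.33$. Differentiating \eqref{Lam}, we obtain
\begin{align}
R'&=\tfrac32a(1-a)X+uX'-12(vY)'>-0.2,\label{R1}\\
R''&=\tfrac32(1-2a)X+\tfrac12(1+3a-6a^2)X'+uX''-12(vY)''>-1,\label{R2}
\end{align}
where we used $0<\tfrac12(1+3a-6a^2)\leq11/16$. Moreover,
\begin{equation*}
(\log T)'=-\frac{1-3a}{a(1-a^2)},\qquad(\log T)''=\frac1{a^2}+\frac1{(1-a)^2}-\frac2{(1+a)^2}.
\end{equation*}
With \eqref{R1} and \eqref{R2}, this gives
\begin{equation}\label{L12}
\Lambda_0'\geq-\frac98\left(\frac1a-3\right)-0.2,\qquad\Lambda_0''\geq\frac1{a^2}-2.
\end{equation}

The derivative of $a(1-a)/(1+a)$ is $h:=2/(1+a)^2-1$, which is positive on $(0,1/3]$. Put $w:=(1+a)^3h=1-a-3a^2-a^3$. By \eqref{L12} and $w\leq1-a$,
\begin{align*}
(1+a)^3h^2\left(\frac{\Lambda_0'}h\right)'=w\Lambda_0''+4\Lambda_0'&\geq\frac1{a^2}-\frac{11}{2a}+9.7-a-2w\\
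&\geq\left(\frac1a-3\right)\left(\frac1a-\frac52\right)+0.2+a>0.
\end{align*}
So $\Lambda_p'/h=\Lambda_0'/h+12p$ is strictly increasing on $(0,1/3]$, and it tends to $-\infty$ as $a\to0$.

At the other endpoint, \eqref{R1} gives
\begin{equation*}
\Lambda_0'\left(\tfrac13\right)=\tfrac13\omega''\left(\tfrac13\right)+\tfrac1{27}\omega'''\left(\tfrac13\right)-J''\left(\tfrac13\right)-\tfrac19J'''\left(\tfrac13\right).
\end{equation*}
The values of $\omega$ that we need are
\begin{gather*}
\omega\left(\tfrac13\right)=-0.01087\ldots,\qquad\omega''\left(\tfrac13\right)=\psi'\left(\tfrac43\right)-\psi'\left(\tfrac53\right)=0.28172\ldots,\\
\omega'''\left(\tfrac13\right)=\tfrac{243}4-52\zeta(3)=-1.75695\ldots.
\end{gather*}
By \eqref{Jb}, the two terms containing $J$ contribute at most $0.009$ in modulus. Hence $0.019<\Lambda_0'(1/3)<0.038$. In particular $\Lambda_p'(1/3)>0$, which proves the existence of $\alpha_p$.

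The same values and \eqref{Jb} give $3.08555<\Lambda_0(1/3)<3.0916$. Since $\Lambda_0''\geq7$ by \eqref{L12}, we have $\Lambda_0\geq\Lambda_0(1/3)-0.038^2/14>3.0854$ on $(0,1/3]$.

Finally, $R>-0.07$ by \eqref{R1} and $R(0)=0$. The sum $\log T+6a(1-a)/(1+a)$ is at least $\log(121/9)$ when $a\leq1/10$, and at least $\log8+27/55$ when $1/10\leq a\leq1/3$. Both numbers exceed $2.57$. Hence $\Lambda_{1/2}>3.5$, and \eqref{Lnum} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main2}}]
For $T\geq8$ put $g(T):=G_p(a_-)$, where $a_-\in(0,1/3]$ solves $T(a_-)=T$. Note that $a_-$ decreases with $T$. By Lemma \ref{level}, the minimizers of $\D_p$ are exactly the isosceles triangles with apex $\pi a_-$ for which $T$ minimizes $g(T)-LT$ on $[8,\infty)$.

We have $g'(T)=\Lambda_p(a_-)$. By Lemma \ref{slope}, there is a $T_1>8$ such that $g''<0$ on $(8,T_1)$ and $g''>0$ on $(T_1,\infty)$, and $g'(T)\to\infty$. Consider the slope of the chord,
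\begin{equation*}
S(T):=\frac{g(T)-g(8)}{T-8}.
\end{equation*}
The function $(T-8)^2S'(T)$ tends to $0$ as $T\to8$ and has derivative $(T-8)g''(T)$. So it first decreases and then increases. Since $S(T)\to\infty$, it has exactly one zero $T_*$, and $T_*>T_1$. Thus $S$ attains its minimum $L_*$ only at $T_*$, and
\begin{equation}\label{Lstar}
\min_{(0,1/3]}\Lambda_p\leq g'(T_*)=L_*<g'(8)=\Lambda_p\left(\tfrac13\right).
\end{equation}
By \eqref{Adef}, $L_*=\kappa+\log(2A_p/\pi)$. Hence $0<A_p<B_p$, and \eqref{numbers} follows from \eqref{Lstar} and \eqref{Lnum}.

Now
\begin{equation*}
\bigl(g(T)-LT\bigr)-\bigl(g(8)-8L\bigr)=(T-8)\bigl(S(T)-L\bigr).
\end{equation*}
If $L<L_*$, this is positive for all $T>8$. If $L=L_*$, it is nonnegative and vanishes only at $8$ and $T_*$. This proves (i) and (ii).

If $L>L_*$, the minimum is attained at some $T>8$, where $g'(T)=L$ and $g''(T)\geq0$. So $T\geq T_1$. On $[T_1,\infty)$ the equation $g'(T)=L$ has exactly one solution, and it increases strictly with $L$. As $A\to\infty$ we have $\log T+1=L+o(1)$ and $a_-\sim1/T$. This proves (iii).

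For (iv), Lemma \ref{level} shows that scalene triangles are not critical. It also shows that the value of $F-LT$ at any triangle lies between its values at the isosceles triangles with apexes $a_-$ and $a_+$. Both $a_\pm$ tend to $1/3$ as the triangle tends to the equilateral one. Along the isosceles family,
\begin{equation*}
(G_p-LT)'=(\Lambda_p-L)\,T',
\end{equation*}
and $T'$ has the sign of $a-1/3$. So the equilateral triangle is a strict local minimum when $L<\Lambda_p(1/3)$ and a strict local maximum when $L>\Lambda_p(1/3)$. These conditions say that $A<B_p$ and $A>B_p$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{sphere}}]
Any three points of the Riemann sphere lie on a circle, so a flat sphere with three conical points is the double of a triangle. If the sphere has unit area, the triangle has area $1/2<A_{1/2}$. Now apply Theorem \ref{main2}(i).
\end{proof}

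\begin{proof}[Proof of Corollary \textup{\ref{iso}}]
The Dirichlet eigenvalues of the equilateral triangle of side $1$ are $\frac{16\pi^2}9(l^2+lm+m^2)$ with $l,m\geq1$. Hence
\begin{equation*}
\zeta_D(s)=\left(\frac9{16\pi^2}\right)^s\bigl(\zeta(s)L(s,\chi_{-3})-\zeta(2s)\bigr).
\end{equation*}
We have $L(0,\chi_{-3})=\frac13$, and Lerch's formula gives $L'(0,\chi_{-3})=\log\frac{\Gamma(1/3)}{\Gamma(2/3)}-\frac13\log3$. It follows that $\zeta_D(0)=1/3$ and $(\dD)^3=3^{-7/4}\pi^{-2}\Gamma(1/3)^3$. Since the area is $\sqrt3/4$, equality holds in \eqref{isoeq} for this triangle.

Let $c$ be the constant on the right-hand side of \eqref{isoeq}. The left-hand side is invariant under dilations, so we may assume that $|\Om|=c$. The assertion then reads $\dD(\Om)\geq1$, and the equilateral triangle of area $c$ has determinant $1$. As $c<0.351<A_0$, Theorem \ref{main2}(i) completes the proof.
\end{proof}

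\section{Concluding remarks}

We end with some comments and questions.

1. The inequality $A_p<B_p$ shows that the second variation does not decide the global problem. For $A_p<A<B_p$ the equilateral triangle is a strict local minimum but not the minimizer. In the Dirichlet case this range is very short. For the double, a numerical evaluation of \eqref{Adef} and \eqref{Bdef}, which is not used in any proof, gives total areas $2A_{1/2}\approx1.77$ and $2B_{1/2}\approx1.92$. At the first of these the apex angle of the minimizer jumps from $60^\circ$ to about $26^\circ$.

2. Corollary \ref{iso} has no analogue for $n\geq4$. The polygons in the proof of Theorem \ref{main1}(ii) have fixed angles and area, so the left-hand side of \eqref{isoeq} tends to $0$ along them.

3. Does Theorem \ref{main2} extend to the spherical and hyperbolic triangles whose doubles are treated in \cite{k3}? Does it extend to plane triangles with a Robin boundary condition?

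4. Three triangles have explicitly known spectra, because their doubles are quotients of flat tori. They give an independent check of our formulas. The entries below are computed from those spectra. The third column agrees with \eqref{ratioeq} and shows that $b_3=1$. The differences between the entries of the last column agree with \eqref{FL} for $p=1/2$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(a_1,a_2,a_3)$ & $T$ & $\dN/(|\Om|\dD)$ & $\log\det(\widehat\Om)$ for $|\Om|=1/2$\\
\hline
$(1/3,1/3,1/3)$ & $8$ & $\sqrt{27}$ & $0.0217$\\
$(1/4,1/4,1/2)$ & $9$ & $\sqrt{32}$ & $0.0829$\\
$(1/6,1/3,1/2)$ & $10$ & $6$ & $0.1264$\\
\hline
\end{tabular}
\end{center}

\end{document}
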